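\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{corB}{Corollary~B}
\newtheorem*{corC}{Corollary~C}
\newtheorem*{thmD}{Theorem~D}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\bB{{\mathbb B}}
\def\cO{{\mathcal O}}
\def\dto{\dashrightarrow}
\DeclareMathOperator{\Vol}{Vol}

\title[Degree growth of monomial maps]{Degree growth of monomial maps \\ by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favre--Wulcan and Lin proved that the $k$-th degree of a monomial map grows under iteration like the $k$-th exterior power of its matrix. We give a one-page proof that starts from the definition of the degree and uses only linear algebra and the inverse function theorem. We also derive the finer asymptotics of the non-resonant case from Bernstein's theorem by a linear change of variables.
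\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-th degree} $\deg_k(f)$ of a dominant rational map $f:\P^d\dto\P^d$ is the degree of the preimage of a generic linear subspace of codimension $k$. Its growth rate $\lambda_k(f):=\lim_n\deg_k(f^n)^{1/n}$ is the \emph{$k$-th dynamical degree}, see~\cite{RS,DS}. Monomial maps form one of the few classes for which this growth is understood in every codimension. The purpose of this note is to determine it without toric varieties, intersection theory or mixed volumes.

\smallskip

Write $x^u:=x_1^{u_1}\cdots x_d^{u_d}$ for $u\in\Z^d$, and let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. A matrix $A\in M(d,\Z)$ with $\det(A)\neq0$ defines the dominant monomial map $\phi_A(x):=(x^{Ae_1},\ldots,x^{Ae_d})$ of $\P^d\supset(\C^*)^d$, whose iterates are $\phi_A^n=\phi_{A^n}$. The notation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants. The following theorem is due to Favre--Wulcan~\cite{FW} and, independently, to Lin~\cite{L}; the case $k=1$ goes back to Hasselblatt--Propp~\cite{HP}. We keep the lettering of~\cite{FW}.

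\begin{thmA}
Let $A\in M(d,\Z)$ have non-zero determinant and let $0\le k\le d$. For every norm on the space of endomorphisms of $\wedge^k\R^d$,
\[
\deg_k(\phi_A^n)\asymp\|\wedge^k\!A^n\|.
\]
\end{thmA}

\begin{corB}
If the eigenvalues of $A$ are numbered so that $|\rho_1|\ge\cdots\ge|\rho_d|$, then $\lambda_k:=\lambda_k(\phi_A)=|\rho_1\cdots\rho_k|$.
\end{corB}

The topological entropy of $\phi_A$ is at least $\sum_i\log\max\{1,|\rho_i|\}$ by~\cite[Sect.~5]{HP}, and at most $\max_k\log\lambda_k$ by~\cite{DS}. As observed in~\cite{FW,L}, these bounds agree by Corollary~B.

\begin{corC}
On any smooth projective toric variety, $\phi_A$ has topological entropy $\max_k\log\lambda_k$.
\end{corC}

We also reprove the second theorem of~\cite{FW}, with the explicit value $d-2$ for the exponent of $n$ in the error term.

\begin{thmD}
Let $A$ be as above, and suppose that $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$ for some $1\le k\le d-1$. Then, for some $C>0$,
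\[
\deg_k(\phi_A^n)=C\lambda_k^n+\cO\left(n^{d-2}\left(\frac{\lambda_{k-1}\lambda_{k+1}}{\lambda_k}\right)^{n}\right).
\]
\end{thmD}

Hu~\cite{Hu} has recently obtained such an expansion for all dominant rational maps, with the larger error $\cO(\eta^n)$, $\eta>\sqrt{\lambda_{k-1}\lambda_{k+1}}$.

\smallskip

The earlier proofs of Theorem~A pass through an exact formula from toric intersection theory. Favre and Wulcan write the degree as a mixed volume, which they estimate by integral geometry on the affine Grassmannian. Lin shows with Minkowski weights that $\phi_A$ acts on the cohomology of $(\P^1)^d$ by the absolute values of the minors of $A$, and returns to $\P^d$ by a birational comparison of degrees. Dang and Xiao~\cite{DX} treat Corollary~B by means of the reduction formula for mixed volumes. The shortest route known to us is to compute Lin's minors as mixed volumes of segments, following Lin--Wulcan~\cite[Sect.~3]{LW}, and then to compare a simplex with a cube. That computation is brief, but it rests on the theorem that intersection numbers are mixed volumes, and on the multilinearity and monotonicity of the latter.

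Our proof needs none of these results. By definition, $\deg_k(\phi_A)$ is the number $N$ of common zeros of certain Laurent polynomials $F_1,\ldots,F_d$. Specializing the $F_i$ to binomials shows that $N$ is at least the absolute value of any $k\times k$ minor of $A$. In the other direction, $N$ simple zeros produce a linearly independent family of Laurent polynomials $g_\nu F_1^{\alpha_1}\cdots F_d^{\alpha_d}$, $1\le\nu\le N$, and independent polynomials cannot outnumber the monomials they involve. The key point is to let the last $d-k$ exponents $\alpha_i$ range $\sigma_k$ times as far as the first $k$, where $\sigma_1\ge\cdots\ge\sigma_d$ are the singular values of $A$. The crudest count of monomials then gives $N\le(2d)^d\sigma_1\cdots\sigma_k$.

The ingredients have precedents. The lower bound is a naive form of Lin's formula, and the relation between minors and degrees of subgroups of tori is classical, see~\cite{BP}. Counting dimensions to bound the number of zeros is the idea behind the elementary proofs of B\'ezout's inequality in the style of Perron, see~\cite{P,W}, and behind Khovanskii's proof of Kushnirenko's theorem~\cite{K}. The freedom to weight the equations corresponds to the easy half of Gurvits' comparison of mixed volume and capacity~\cite{G}. What we have not found in the literature is the use of such a count, weighted by a singular value, to prove Theorem~A.

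Theorem~D concerns the exact leading term, and for it we do use the mixed volume formula, as in~\cite{FW}. There the error is bounded by estimating the mixed volumes of lower order. Here we change variables so that all convex sets stay bounded, after which continuity of the volume suffices.

\smallskip

Section~\ref{sec:deg} spells out the definition of the degrees. Theorem~A and Corollary~B are proved in Section~\ref{sec:pfA}, and Theorem~D in Section~\ref{sec:pfD}.

%%%%%%%%%%

\section{Degrees of monomial maps}\label{sec:deg}

The exponential identifies the torus $T:=(\C^*)^d$ with $\C^d/\Z^d$, and $\phi_A$ with the map induced by the transpose of $A$. Hence, if $\det(A)\ne0$, then $\phi_A:T\to T$ is an unramified covering with $|\det(A)|$ sheets.

A zero of a holomorphic map $T\to\C^d$ is \emph{simple} if the Jacobian does not vanish there. To a $d$-tuple $\ell=(\ell_1,\ldots,\ell_d)$ of affine functions on $\C^d$ we attach the map
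\[
F_\ell:=(\ell_1\circ\phi_A,\ldots,\ell_k\circ\phi_A,\ \ell_{k+1},\ldots,\ell_d):T\to\C^d.
\]
For generic $\ell$, the first $k$ components cut out a smooth subvariety $Z\subset T$ of dimension $d-k$, and $\deg_k(\phi_A)$ is by definition the degree of its closure $\overline Z\subset\P^d$. This degree is the number of points of $\overline Z$ on the generic $k$-plane $\{\ell_{k+1}=\cdots=\ell_d=0\}$. Such a plane is transverse to $Z$ and misses $\overline Z\setminus Z$, which has smaller dimension. The definition thus reads:
\begin{equation}\label{eq:def}
\text{for generic $\ell$, the map $F_\ell$ has exactly $\deg_k(\phi_A)$ zeros in $T$, all simple.}
\end{equation}
All we use about the generic $\ell$ is that they form a dense set.

%%%%%%%%%%

\section{Counting monomials - Proof of Theorem A}\label{sec:pfA}

Theorem~A is a consequence of an estimate for a single matrix. Choose an orthonormal basis $v_1,\ldots,v_d$ of eigenvectors of $AA^{\mathsf T}$, with eigenvalues $\sigma_1^2\ge\cdots\ge\sigma_d^2$. The numbers $\sigma_j=|A^{\mathsf T}v_j|>0$ are the \emph{singular values} of $A$. Let $A_{IJ}$ be the submatrix of $A$ with rows in $I$ and columns in $J$.

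\begin{thm}\label{thm:bounds}
If $A\in M(d,\Z)$, $\det(A)\ne0$ and $1\le k\le d$, then
\[
\max_{|I|=|J|=k}|\det(A_{IJ})|\ \le\ \deg_k(\phi_A)\ \le\ (2d)^d\,\sigma_1\cdots\sigma_k.
\]
\end{thm}

The maximum on the left is the supremum norm of the matrix of $\wedge^kA$, and $\sigma_1\cdots\sigma_k$ is the Euclidean operator norm of $\wedge^kA$. All norms being equivalent, Theorem~A follows on applying Theorem~\ref{thm:bounds} to $A^n$. (For $k=0$ both sides in Theorem~A are constant.)

\subsection{Proof of the lower bound}

Suppose that $\det(A_{IJ})\ne0$. Take for $\ell_1,\ldots,\ell_k$ the functions $x_j-1$ with $j\in J$, and for $\ell_{k+1},\ldots,\ell_d$ the functions $x_i-1$ with $i\notin I$. Then $F_\ell=\phi_B-(1,\ldots,1)$, where $B$ is the matrix with columns $Ae_j$, $j\in J$, and $e_i$, $i\notin I$. So $F_\ell$ has $|\det(B)|=|\det(A_{IJ})|$ simple zeros. By the implicit function theorem they persist when $\ell$ is moved to a nearby generic tuple, and \eqref{eq:def} gives $\deg_k(\phi_A)\ge|\det(A_{IJ})|$.\qed

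\subsection{Proof of the upper bound}

Set $N:=\deg_k(\phi_A)$, fix a generic $\ell$, and let $z_1,\ldots,z_N$ be the zeros of $F_\ell=(F_1,\ldots,F_d)$. Pick polynomials $g_1,\ldots,g_N$ with $g_\nu(z_\mu)=\delta_{\nu\mu}$, and write $F^\alpha:=F_1^{\alpha_1}\cdots F_d^{\alpha_d}$.

\begin{lem}\label{lem:indep}
The Laurent polynomials $g_\nu F^\alpha$, for $1\le\nu\le N$ and $\alpha\in\Z_{\ge0}^d$, are linearly independent over $\C$.
\end{lem}

\begin{proof}
Given a non-trivial combination $\sum c_{\nu\alpha}g_\nu F^\alpha$, choose $c_{\mu\beta}\ne0$ with $|\beta|=\beta_1+\cdots+\beta_d$ minimal. As $z_\mu$ is a simple zero, $F_1,\ldots,F_d$ are local coordinates centered at $z_\mu$. In these coordinates, the part of degree $|\beta|$ of the Taylor series of the combination is $\sum_{|\alpha|=|\beta|}c_{\mu\alpha}F^\alpha$, which is not zero.
\end{proof}

Let $m>0$, and keep only those $g_\nu F^\alpha$ for which
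\[
\alpha_1,\ldots,\alpha_k\le m\qquad\text{and}\qquad\alpha_{k+1},\ldots,\alpha_d\le m\sigma_k.
\]
There are at least $Nm^d\sigma_k^{d-k}$ of them. By Lemma~\ref{lem:indep}, they involve at least that many monomials $x^u$.

Each such exponent $u$ is the sum of an exponent of some $g_\nu$, of at most $km$ vectors of the form $Ae_i$, and of at most $(d-k)m\sigma_k$ vectors of the form $e_i$. Since $|\langle Ae_i,v_j\rangle|\le\sigma_j$ and $|\langle e_i,v_j\rangle|\le1$, we get
\[
|\langle u,v_j\rangle|\le dm\max\{\sigma_j,\sigma_k\}+c,\qquad 1\le j\le d,
\]
with $c$ independent of $m$. The unit cubes centered at these lattice points $u$ have disjoint interiors, and they lie in the rectangular box given by the same inequalities with $c+\sqrt d$ in place of $c$. Comparing volumes,
\[
Nm^d\sigma_k^{d-k}\le\prod_{j=1}^d2\left(dm\max\{\sigma_j,\sigma_k\}+c+\sqrt d\right).
\]
Divide by $m^d\sigma_k^{d-k}$ and let $m\to\infty$. This yields $N\le(2d)^d\sigma_1\cdots\sigma_k$, and completes the proof of Theorem~\ref{thm:bounds} and of Theorem~A.\qed

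\begin{rmk}\label{rmk:toric}
The proof also covers the degrees $\deg_{D,k}$ of~\cite{FW}, taken with respect to an ample invariant divisor $D$ on a projective toric variety. Let $P$ be the lattice polytope of $D$. The Laurent polynomials with exponents in $P$ form a linear system without base points, so by Bertini's theorem \eqref{eq:def} holds for $\deg_{D,k}$ when the $\ell_i$ range over them. If $P$ lies in the ball of radius $R$ about $0$, the upper bound holds with the constant $(2dR)^d$. For the lower bound, translate $P$ so that it contains $0$ and the columns $w_j$ of a non-singular integer matrix $W$, and use $x^{w_j}-1$ in place of $x_j-1$. The result is $|\det(W)|\max_{I,J}|\det((W^{-1}AW)_{IJ})|$, which is again a norm of $\wedge^kA$.
\end{rmk}

\subsection{Proof of Corollary B}

By Theorem~A, $\lambda_k=\lim_n\|(\wedge^kA)^n\|^{1/n}$ is the spectral radius of $\wedge^kA$. The eigenvalues of $\wedge^kA$ are the products $\rho_{i_1}\cdots\rho_{i_k}$ with $i_1<\cdots<i_k$, whence $\lambda_k=|\rho_1\cdots\rho_k|$.\qed

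%%%%%%%%%%

\section{Proof of Theorem D}\label{sec:pfD}

In this section a \emph{convex body} is a non-empty compact convex subset of $\R^d$. We rely on two classical theorems, neither of which was used above.

Minkowski's theorem~\cite[Sect.~5.1]{S} says that for convex bodies $K_i$, the function $\Vol(\sum t_iK_i)$ is a homogeneous polynomial of degree $d$ in the variables $t_i\ge0$. We denote by $V(K,L)$ the coefficient of $t^k$ in $\Vol(tK+L)$. For $s>0$ and any invertible linear map $B$, the definition gives
\begin{equation}\label{eq:cov}
V(sBK,BL)=s^k\,|\det(B)|\,V(K,L).
\end{equation}

Bernstein's theorem~\cite{B} says that $d$ generic Laurent polynomials with exponents in given finite sets, with convex hulls $P_1,\ldots,P_d$, have as many common zeros in $T$ as the coefficient of $t_1\cdots t_d$ in $\Vol(\sum t_iP_i)$. Let $\Sigma$ be the convex hull of $0,e_1,\ldots,e_d$. In \eqref{eq:def}, $k$ of the $P_i$ equal $A\Sigma$ and the others equal $\Sigma$. Hence
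\begin{equation}\label{eq:bern}
\deg_k(\phi_A^n)=k!\,(d-k)!\;V(A^n\Sigma,\Sigma).
\end{equation}

By Corollary~B, the number $\kappa:=\lambda_{k-1}\lambda_{k+1}/\lambda_k^2$ equals $|\rho_{k+1}/\rho_k|$. Assume that $\kappa<1$. Then $\R^d=E_u\oplus E_s$, where $E_u$ and $E_s$ are the $A$-invariant subspaces belonging to $\rho_1,\ldots,\rho_k$ and to $\rho_{k+1},\ldots,\rho_d$. Let $p$ and $q=1-p$ be the corresponding projections onto $E_u$ and $E_s$; they commute with $A$.

\begin{thm}\label{thm:fine}
If $\kappa<1$, then for all convex bodies $K$ and $L$,
\[
\lambda_k^{-n}\,V(A^nK,L)=\Vol(pK+qL)+\cO(n^{d-2}\kappa^n).
\]
\end{thm}

In view of \eqref{eq:bern}, this gives Theorem~D with $C=k!\,(d-k)!\Vol(p\Sigma+q\Sigma)$. The constant is positive because $p\Sigma+q\Sigma\supset\Sigma$.

\begin{rmk}
Replacing $\Sigma$ by the polytope $P$ of Remark~\ref{rmk:toric} gives Theorem~D for $\deg_{D,k}$. The value of $C$ displayed in the arXiv version of~\cite{FW} is $\binom dk$ times ours. The example $A=\mathrm{diag}(3,2)$, where $\deg_1(\phi_A^n)=3^n$ and $p\Sigma+q\Sigma$ is the unit square, confirms the normalization used here.
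\end{rmk}

\subsection{Proof of Theorem~\ref{thm:fine}}

The two facts in the next lemma are standard, and we include their proofs. The second is a case of~\cite[Thm.~5.3.1]{S}, and plays the same role in~\cite{FW}.

\begin{lem}\label{lem:vol}
\begin{enumerate}
\item On the convex bodies contained in a fixed ball, $\Vol$ and $V$ are Lipschitz for the Hausdorff distance.
\item If $K\subset E_u$, then $V(K,L)=\Vol(K+qL)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The coefficients of a polynomial of degree at most $d$ are bounded by a constant times its supremum norm on $[0,1]$. Apply this to $\Vol(K+t\bB)$, where $\bB$ is the unit ball. We get $\Vol(K+t\bB)\le\Vol(K)+\cO(t)$, uniformly for bounded $K$ and $t$, so $\Vol$ is Lipschitz. The claim for $V$ follows on applying it to $\Vol(tK+L)-\Vol(tK'+L')$.

(2) The map $t^{-1}p+q$ has determinant $t^{-k}$ and sends $tK$ to $K$. So
\[
t^{-k}\Vol(tK+L)=\Vol\big(K+(t^{-1}p+q)L\big),
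\]
which tends to $\Vol(K+qL)$ as $t\to\infty$, by (1). Since $\Vol(tK+L)$ is a polynomial in $t$, this limit is its coefficient of $t^k$.
\end{proof}

We now change variables. Put
\[
s_n:=\|A^{-n}p\|\qquad\text{and}\qquad B_n:=s_n^{-1}A^{-n}p+q.
\]
The maps $B_n$ are uniformly bounded, and
\[
|\det(B_n)|=s_n^{-k}\lambda_k^{-n},\qquad s_nB_nA^n=p+s_nA^nq,\qquad qB_n=q.
\]
As $\dim E_u=k$ and $\dim E_s=d-k$, the Jordan form gives $s_n=\cO(n^{k-1}|\rho_k|^{-n})$ and $\|A^nq\|=\cO(n^{d-k-1}|\rho_{k+1}|^n)$. Thus $\|s_nA^nq\|=\cO(n^{d-2}\kappa^n)$. Using \eqref{eq:cov} and then the two parts of Lemma~\ref{lem:vol}, we obtain
\begin{align*}
\lambda_k^{-n}\,V(A^nK,L)&=V\big((p+s_nA^nq)K,\,B_nL\big)\\
&=V(pK,\,B_nL)+\cO(n^{d-2}\kappa^n)\\
&=\Vol(pK+qL)+\cO(n^{d-2}\kappa^n).
\end{align*}
This proves Theorem~\ref{thm:fine}.\qed

%%%%%%%%%%

\end{document}
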